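\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\arrows}{\rightrightarrows}
\newcommand{\reals}{{\mathbb R}}
\newcommand{\complexes}{{\mathbb C}}
\newcommand{\torus}{{\mathbb T}}
\newcommand{\lie}{\mathcal{L}}
\newcommand{\LA}{\mathcal{LA}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Car}{\mathrm{Car}}
\newcommand{\bas}{\mathrm{bas}}
\newcommand{\vl}{\mathrm{v}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\sym}{S}
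\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Cartan models for proper groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Weil algebra, or BRST complex, of a Lie algebroid $A$ has the cohomology of the base manifold. We show that, if $A$ is the Lie algebroid of any proper Lie groupoid $G$, then the Weil algebra contains a differential graded subalgebra that computes the cohomology ring of $BG$. The groupoid need not be regular or admit a Cartan connection. If the $t$-fibres of $G$ are compact and connected, we construct a linear connection on $A$ for which Mehta's basic subcomplex computes the same ring. The basic cohomology does depend on the connection, and there is a proper groupoid with connected fibres for which every connection gives the wrong answer. The positive results are proved for arbitrary $\LA$-groupoids over $G$.
\end{abstract}

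\maketitle
\tableofcontents

\section{Introduction}

The real cohomology of the classifying space $BG$ of a Lie groupoid $G \arrows M$ has several differential-geometric descriptions. The most general is the Bott-Shulman-Stasheff complex \cite{bss} of forms on the nerve of $G$. When $G$ is the action groupoid of a compact group $H$, there is also the much smaller complex $(\sym \mathfrak{h}^* \otimes \Omega(M))^H$ of Cartan \cite{cartan}, which is a subalgebra of the BRST complex $\Omega(M) \otimes \ext\mathfrak{h}^* \otimes \sym \mathfrak{h}^*$.

Mehta \cite{mehta} extended the BRST complex to an arbitrary Lie algebroid $A \to M$, as the complex $W = (\Omega([-1]A), \lie_{d_A} + d)$ of the $Q$-algebroid $[-1]TA$. This is also the Weil algebra of Arias Abad and Crainic \cite{ac:weil}. By generalizing the Mathai-Quillen-Kalkman isomorphism, he proved that the cohomology of $W$ is $H^\bullet(M)$, so that $W$ models $EG$ rather than $BG$. In order to reach $BG$, he proposed a \emph{basic subcomplex} $W_\bas$, defined in terms of a linear connection on $A$. He left open whether its cohomology depends on the connection, and whether it is the cohomology of $BG$. The problem of finding a subcomplex of $W$ that models $BG$ is also raised in \cite{ac:weil} and by Blohmann and Weinstein \cite{bw}.

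Several partial answers are known. Behrend \cite{behrend} gave a model for groupoids with a flat connection, and Arias Abad and Crainic \cite{ac:bott} generalized Bott's spectral sequence to all Lie groupoids. The closest result to ours is due to Kraasch-Tarnowsky \cite{kt:thesis, kt}, who obtained a Cartan model for groupoids that are proper and \emph{regular}, using the multiplicative Ehresmann connections of Fernandes and M\u{a}rcu\c{t} \cite{fm}. More recently, Accornero, de Melo, and Struchiner \cite{ams} defined a basic subcomplex and a Chern-Weil map for groupoids with a Cartan connection. They make no claim that their complex computes $H^\bullet(BG)$, and they describe the general problem as unresolved. A proper groupoid need not be regular, and it need not have a Cartan connection \cite{trentinaglia}.

Our first result (Theorem \ref{thm:cartan}) solves the problem for all proper groupoids. \emph{If $G$ is proper, then $W$ contains a differential graded subalgebra $W_\Car$ that is joined to the Bott-Shulman-Stasheff complex by quasi-isomorphisms of differential graded algebras.} The inclusion $W_\Car \subseteq W$ induces the van Est map. The subalgebra is defined locally on the orbit space, by local models of the familiar form $\Gamma(\ext F^* \otimes \sym E^*)^G$, where $E$ and $F$ are representations of finite rank. For actions of compact connected groups it specializes to Cartan's complex.

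Our second result (Corollary \ref{cor:basic}) concerns the basic subcomplex itself. \emph{If the $t$-fibres of $G$ are compact and connected, then there is a linear connection on $A$ for which $H^\bullet(W_\bas) \cong H^\bullet(BG)$ as graded algebras.} The same holds for proper groupoids with connected fibres that are regular or have a Cartan connection. One would like to have this for every proper groupoid with connected fibres, but that statement is false. In Theorem \ref{thm:counter} we give such a groupoid, over a $3$-manifold, for which \emph{no} connection works. We also show that, even for compact connected fibres, the basic cohomology depends on the connection.

In \cite{mehta}, the basic subcomplex is defined more generally for a double Lie algebroid with a generalized connection, and it is intended as a model for the cohomology of an $\LA$-groupoid. We prove both positive results in this generality, which includes the cotangent groupoids of Poisson groupoids. We do not treat $Q$-groupoids that have coordinates in degrees other than $0$ and $1$.

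The difficulty in the singular case is that no single representation of $G$ need be available to play the role of $\mathfrak{h}$. We replace it by a nested family of representations, each defined over an invariant open set. They are obtained as spectral subspaces of an invariant operator, a device familiar from the construction of determinant line bundles \cite{quillen}. The averaging arguments are in the tradition of \cite{crainic, fm}, and the comparison with groupoid cohomology takes place inside the van Est double complex \cite{crainic, lbm}.

The paper is organized in the following way. In \S\ref{sec:groupoids} we collect what is needed about $\LA$-groupoids and proper groupoids. In \S\ref{sec:forms} we realize $W$ as an algebra of invariant forms, in such a way that Mehta's operators become ordinary contractions and Lie derivatives. The nested families are constructed in \S\ref{sec:systems}. The two positive results are proved in \S\ref{sec:cartan} and \S\ref{sec:basic}, and \S\ref{sec:examples} contains examples and counterexamples.

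All manifolds are Hausdorff and second countable, and vector bundles have locally constant rank. Graded manifolds are nonnegatively graded and are denoted by calligraphic letters. As in \cite{mehta}, the fibre coordinates of $[-1]E$ have degree $1$.

\section{$\LA$-groupoids and proper groupoids}\label{sec:groupoids}

\subsection{$\LA$-groupoids}

Let $V \arrows B$ be an $\LA$-groupoid \cite{mackenzie} over $G \arrows M$. Thus $V \to G$ and $B \to M$ are Lie algebroids, and the structure maps of $V$ are algebroid morphisms covering those of $G$. The main example is $TG \arrows TM$.

We write $s$ and $t$ for the source and target maps of any groupoid, and $vw$ is defined when $s(v) = t(w)$. The maps $s,t: V \to B$ are fibrewise surjective, and multiplication is linear, in that $(v+v')(w+w') = vw + v'w'$. The zero vector over $g \in G$ is denoted $0_g$, and the unit at $b \in B$ is denoted $1_b$.

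The \emph{core} is the bundle $K := \ker s|_M$, and we let $\partial := t|_K : K \to B$. For $V = TG$, this is the anchor $\rho: A \to TM$. We will use the following elementary facts (see \cite{gsm}). Every element of $V|_M$ is uniquely of the form $1_b + k$, and
\begin{equation}\label{eqn:unitprod}
(1_{b + \partial k} + k')(1_b + k) = 1_b + k + k'.
\end{equation}
In the fibre $V_g$, we have
\begin{equation}\label{eqn:kernels}
\ker s = \{k\,0_g : k \in K_{t(g)}\}, \qquad \ker t = \{0_g\, k^{-1} : k \in K_{s(g)}\}.
\end{equation}
Finally, $G$ acts on the family of vector spaces $\ker \partial_x$ by $g \cdot k = 0_g\, k\, 0_{g^{-1}}$.

Applying the $[-1]$ functor, we obtain a $Q$-groupoid $\cG := [-1]V$ over $\cM := [-1]B$ \cite{mehta:q}. We denote all of its homological vector fields by $Q$. The functions on the nerve form a double complex $C^p(\cG) := C^\infty(\cG^{(p)})$, with the simplicial differential $\delta$ and with $Q$. The total complex $C(\cG)$ is a differential graded algebra under the cup product, and its cohomology is denoted $H^\bullet(\cG)$. For $V = TG$ it is the Bott-Shulman-Stasheff complex, and $H^\bullet(\cG) = H^\bullet(BG)$.

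\subsection{Proper groupoids}

Recall that $G$ is \emph{proper} if $(t,s): G \to M \times M$ is a proper map. A subset of $M$ is \emph{invariant} if it is a union of orbits. We use three known facts about a proper groupoid $G$.

\begin{enumerate}
\item[(P1)] There is a smooth left-invariant family $\{\mu^x\}$ of probability measures on the fibres $t^{-1}(x)$, on whose support $t$ is proper. In particular, representations have invariant metrics. The orbits are closed embedded submanifolds, and $M/G$ is Hausdorff and paracompact. Every open cover of $M/G$ has a subordinate partition of unity consisting of smooth invariant functions \cite{crainic, cm}.
\item[(P2)] For any representation $R$, the smooth groupoid cohomology $H^p(G;R)$ vanishes for $p > 0$ \cite[Proposition 1]{crainic}.
\item[(P3)] Every $x \in M$ has an invariant open neighbourhood $U$ such that $G|_U$ is Morita equivalent to the action groupoid of the isotropy group $G_x$ on an invariant neighbourhood of $0$ in a representation, with $x$ corresponding to $0$ \cite{zung, cs}. Consequently, every representation of $G_x$ is the fibre at $x$ of a representation of $G|_U$.
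\end{enumerate}

By restricting $G$ to invariant open sets, we will view our complexes as complexes of sheaves on $M/G$. Modules over the sheaf of smooth invariant functions are fine by (P1), so elementary sheaf theory gives the following.

\begin{lemma}\label{lemma:sheaf}
Let $G$ be proper. Consider a morphism of nonnegatively graded complexes of sheaves on $M/G$, whose terms are modules over the smooth invariant functions. If it is a quasi-isomorphism on stalks, then it is a quasi-isomorphism on global sections.
\end{lemma}

\section{Differential forms over a $Q$-manifold}\label{sec:forms}

\subsection{Relative forms}

Let $(\cN, Q)$ be a $Q$-manifold, and let $\cZ \to \cN$ be a submersion. No homological vector field on $\cZ$ is assumed.

\begin{dfn}
The algebra $\Omega_Q(\cZ/\cN)$ is the quotient of $\Omega(\cZ)$ by the ideal generated by the elements $df - Qf$, for $f \in C^\infty(\cN)$.
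\end{dfn}

Since $Q^2 = 0$, the de Rham operator descends to a differential $D$. If we view $Q$ as a section $\cN \to [-1]T\cN$, then $\Omega_Q(\cZ/\cN)$ is the algebra of functions on
\begin{equation}\label{eqn:y}
\cY := \cN \times_{[-1]T\cN} [-1]T\cZ.
\end{equation}
If $(m, z)$ are coordinates on $\cZ$, with $m$ pulled back from $\cN$, then $(m, z, Dz)$ are coordinates on $\cY$, and $Dm = Qm$. The construction is functorial for maps $\cZ' \to \cZ$ that cover morphisms of $Q$-manifolds.

If $Y$ is a vector field tangent to the fibres of $\cZ \to \cN$, then $\iota_Y$ and $\lie_Y = [\iota_Y, D]$ act on $\Omega_Q(\cZ/\cN)$ and satisfy the Cartan relations. For $Y = \partial/\partial z$, they are, up to sign, $\partial/\partial(Dz)$ and $\partial/\partial z$.

\begin{lemma}\label{lemma:relative}
\begin{enumerate}
\item If $\cZ$ is the pullback to $\cN$ of $[-1]E$, for a vector bundle $E$ over the body of $\cN$, then $C^\infty(\cN) \to \Omega_Q(\cZ/\cN)$ is a quasi-isomorphism.
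\item Let $\pi: \cZ' \to \cZ$ be a map over $\cN$. If the restriction of $\pi$ to some open subset is a surjective submersion, then $\pi^*$ is injective on $\Omega_Q(\cZ/\cN)$.
\item If $\pi$ is a surjective submersion and its map of bodies has connected fibres, then the image of $\pi^*$ consists of the elements annihilated by $\iota_Y$ and $\lie_Y$ for all $Y$ in $\ker d\pi$. It suffices to test this on local generators of $\ker d\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $Y$ be the Euler vector field of $[-1]E$. Then $[\iota_Y, D]$ multiplies each monomial by its polynomial degree in the variables $z, Dz$. So $C^\infty(\cN)$ has a contractible complement.

Where $\pi$ is a submersion, we can choose coordinates $(m,z,w)$ on $\cZ'$ with $(m,z)$ pulled back from $\cZ$. This proves (2). The conditions in (3) say that an element is independent of $w$ and $Dw$. Such an element is locally a pullback, and the local descents agree because the fibres are connected. The last statement follows from $\lie_{fY} = f\lie_Y \pm Df\,\iota_Y$.
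\end{proof}

\subsection{Actions}\label{sub:actions}

Suppose that $\cG$ acts on the left on a submersion $\cZ \to \cM$. We abbreviate $\Omega_Q(\cZ/\cM)$ to $\Omega_Q(\cZ)$. The nerve of $\cG \ltimes \cZ$ maps to the nerve of $\cG$, which is a simplicial $Q$-manifold. Therefore
\[
C^p(\cG, \cZ) := \Omega_Q\big((\cG^{(p)} \times_\cM \cZ)/\cG^{(p)}\big)
\]
is a cosimplicial differential graded algebra. Its total complex $C(\cG,\cZ)$ is a differential graded algebra under the cup product. There are natural morphisms
\begin{equation}\label{eqn:zigzag}
\Omega_Q(\cZ)^\cG \longrightarrow C(\cG, \cZ) \longleftarrow C(\cG),
\end{equation}
where $\Omega_Q(\cZ)^\cG$ is the kernel of $\delta$ on $C^0(\cG,\cZ) = \Omega_Q(\cZ)$.

There is another description of $C^p(\cG,\cZ)$. The section $Q: \cG \to [-1]T\cG$ is a groupoid morphism, and $[-1]T\cG$ acts on $[-1]T\cZ$. So $\cG$ acts on the manifold $\cY$ of \eqref{eqn:y}, and the projection $\cY \to \cZ$ is equivariant. Then $(C^\bullet(\cG,\cZ),\delta)$ is the cochain complex of the action groupoid $\cG \ltimes \cY$.

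\subsection{The complex of the $Q$-algebroid}

Let $\cA \to \cM$ be the $Q$-algebroid of $\cG$. Its sections are the left-invariant vector fields on $\cG$, which are tangent to the $t$-fibres. Its morphic vector field $\Xi$ corresponds to the derivation $[Q, \cdot]$ of $\Gamma(\cA)$. The total complex of \cite[\S 5.1]{mehta} is
\[
W := \big(C^\infty([-1]\cA),\ d_\cA + \Xi\big).
\]
For $V = TG$ we have $\cA = [-1]TA$ and $W = (\Omega([-1]A), \lie_{d_A} + d)$ \cite[\S 5.4]{mehta}.

Let $\cG$ act by left multiplication on $t: \cG \to \cM$.

\begin{prop}\label{prop:weil}
There is an isomorphism of differential graded algebras $\Omega_Q(\cG)^\cG \cong W$ that commutes with contraction by sections of $\cA$.
\end{prop}

\begin{proof}
Suppose that a submersion $\cZ \to \cN$ is a morphism of $Q$-manifolds. Following \cite[\S 5.5]{mehta}, consider the automorphism $\gamma = \exp(\iota_Q)$ of $\Omega(\cZ)$. Since $[\iota_Q, d] = \lie_Q$ and $[\iota_Q, \lie_Q] = 0$, it conjugates $d$ to $d + \lie_Q$. It fixes functions, commutes with contractions, and sends $df - Qf$ to $df$. It therefore identifies $\Omega_Q(\cZ/\cN)$ with the algebra of forms along the fibres, equipped with the differential $d + \lie_Q$. This identification is natural for morphisms of $Q$-manifolds.

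Apply this to $t: \cG \to \cM$ and to the first projection $\cG^{(2)} \to \cG$. Then $\Omega_Q(\cG)^\cG$ becomes the algebra of left-invariant forms along the $t$-fibres. This is $C^\infty([-1]\cA)$, and $d$ restricts to $d_\cA$. The operator $\lie_Q$ acts as $Q$ on $s^*C^\infty(\cM)$ and satisfies $[\lie_Q, \iota_Y] = \iota_{[Q,Y]}$, so it restricts to $\Xi$.
\end{proof}

From now on we regard $W$ as a subalgebra of $\Omega_Q(\cG)$.

\subsection{Splittings and basic elements}

A \emph{generalized connection} is a $C^\infty(M)$-linear map $X \mapsto \widetilde{X}$ that lifts sections of $A$ to degree $0$ sections of $\cA$. It is the same thing as a decomposition of the double vector bundle underlying the double Lie algebroid of $V$. For $V = TG$, it is the same thing as a linear connection on $A$. The operators $I_X$ and $L_X = [I_X, d_\cA + \Xi]$ of \cite[\S 5.6]{mehta} are, by Proposition \ref{prop:weil}, simply $\iota_{\widetilde{X}}$ and $\lie_{\widetilde{X}}$.

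\begin{dfn}[\cite{mehta}]
The \emph{basic subcomplex} of a generalized connection is the differential graded subalgebra
\[
W_\bas := \{\omega \in W : \iota_{\widetilde{X}}\omega = \lie_{\widetilde{X}}\omega = 0 \text{ for all } X \in \Gamma(A)\}.
\]
\end{dfn}

A \emph{splitting} of $V$ is a smooth family of linear maps $\sigma_g: B_{s(g)} \to V_g$ such that $s(\sigma_g b) = b$ and $\sigma_{1_x}b = 1_b$. We write $\lambda_g := t \circ \sigma_g$, and we let $\cH \subseteq \cG$ be the submanifold obtained by applying $[-1]$ to the image of $\sigma$.

We have $\cM \subseteq \cH \cong G \times_M \cM$, so the normal bundle of $\cM$ in $\cH$ is the pullback of $A$. Since $\cA$ is the normal bundle of $\cM$ in $\cG$, each $X \in \Gamma(A)$ has a unique lift $\widetilde{X} \in \Gamma(\cA)$ that is tangent to $\cH$ along $\cM$. Thus a splitting induces a generalized connection.

\section{Cocycles and Cartan systems}\label{sec:systems}

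Throughout \S\ref{sec:systems}--\S\ref{sec:basic}, the groupoid $G$ is assumed to be proper.

\subsection{Cocycles}

\begin{dfn}
Let $U \subseteq M$ be open and invariant, and let $E$ be a representation of $G|_U$. A \emph{cocycle} over $U$ is a smooth family of linear maps $\kappa: V_g \to E_{t(g)}$, $g \in G|_U$, such that
\begin{equation}\label{eqn:cocycle}
\kappa(vw) = \kappa(v) + g \cdot \kappa(w) \qquad (v \in V_g).
\end{equation}
It is \emph{faithful} if it is injective on $\ker \partial_x$ for all $x \in U$. It is \emph{full at $x$} if $\kappa(K_x) = E_x$.
\end{dfn}

For $V = TG$, cocycles are the multiplicative $1$-forms with coefficients of \cite{css}. It follows from \eqref{eqn:cocycle} that
\begin{equation}\label{eqn:kappa}
\kappa(1_b) = 0, \qquad \kappa(k\,0_g) = \kappa(k), \qquad \kappa(0_g\,k^{-1}) = -g\cdot\kappa(k),
\end{equation}
and that $\kappa$ is equivariant on $\ker\partial$.

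\begin{lemma}\label{lemma:average}
For any bundle map $q: K|_U \to E$, there is a cocycle $\kappa$ such that
\[
\kappa(k) = \int h \cdot q(h^{-1} \cdot k)\, d\mu^x(h) \qquad \text{for all } k \in \ker\partial_x .
\]
\end{lemma}

\begin{proof}
Extend $q$ to $V|_U$ by $q(1_b + k) = q(k)$. By \eqref{eqn:unitprod}, $q$ takes products to sums. Choose a smooth family of linear maps $\ell_h : B_{t(h)} \to V_h$ with $t(\ell_h b) = b$. For $v \in V_g$ and $t(h) = s(g)$, let
\[
v_h := \ell_{gh}(t(v))^{-1}\; v\; \ell_h(s(v)).
\]
This lies over the unit at $s(h)$, and it is linear in $v$. Define
\[
\kappa(v) := \int gh \cdot q(v_h)\, d\mu^{s(g)}(h).
\]
If $w \in V_{g'}$ is composable with $v$, then $(vw)_h = v_{g'h}\, w_h$. Equation \eqref{eqn:cocycle} then follows from the left-invariance of $\mu$. For $k \in \ker\partial$, we have $k_h = h^{-1}\cdot k$.
\end{proof}

\begin{lemma}\label{lemma:localcocycle}
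Every $x \in M$ has an invariant open neighbourhood over which there is a faithful cocycle.
\end{lemma}

\begin{proof}
By (P3), the representation $\ker\partial_x$ of $G_x$ extends to a representation $E$ over an invariant neighbourhood $U$. Over the orbit $O$ of $x$, we then have an equivariant isomorphism $\ker\partial|_O \to E|_O$. Extend it to a bundle map $q : K|_U \to E$. The cocycle of Lemma \ref{lemma:average} is injective on $\ker\partial|_O$.

The set of points $y$ at which $\kappa$ is injective on $\ker\partial_y$ is invariant. It is also open, since it is the set where $(\partial,\kappa): K \to B \oplus E$ is injective.
\end{proof}

\subsection{Cartan systems}

We say that $\kappa'$ \emph{factors through} $\kappa$ if $\kappa' = \phi \circ \kappa$ for a morphism of representations $\phi$.

\begin{dfn}\label{dfn:system}
A \emph{Cartan system} is a cover of $M$ by invariant open sets $U_i$, together with faithful cocycles $(E_i, \kappa_i)$ over $U_i$, such that
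\begin{enumerate}
\item every orbit in $U_i$ contains a point at which $\kappa_i$ is full, and
\item over $U_i \cap U_j$, one of $\kappa_i$ and $\kappa_j$ factors through the other.
\end{enumerate}
The system is \emph{full} if each $\kappa_i$ is full at every point of $U_i$.
\end{dfn}

\begin{thm}\label{thm:system}
Every $\LA$-groupoid over a proper groupoid has a Cartan system. If $t: G \to M$ is a proper map, or if $\partial$ has constant rank, then it has a full Cartan system.
\end{thm}

\begin{proof}
If $\partial$ has constant rank, apply Lemma \ref{lemma:average} to a projection $q: K \to \ker\partial$. The result is a single cocycle over $M$ that is faithful and everywhere full.

In general, cover $M$ by invariant open sets $O_\alpha$ that carry faithful cocycles $(E^\alpha, \kappa^\alpha)$, and let $\{\chi_\alpha\}$ be a subordinate invariant partition of unity. Choose invariant metrics on the $E^\alpha$ and arbitrary metrics on $K$ and $B$. Every point has an invariant neighbourhood $U$ for which there is a finite set $J$ such that $U \subseteq O_\alpha$ for $\alpha \in J$, and $\chi_\alpha|_U = 0$ for $\alpha \notin J$. Over $U$, put
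\[
E := \bigoplus_{\alpha \in J} E^\alpha, \qquad \kappa := (\chi_\alpha \kappa^\alpha)_{\alpha \in J}.
\]
This is a faithful cocycle, so $j := (\partial,\kappa): K \to B \oplus E$ is injective.

Let $T^0$ be the compression to $E$ of the orthogonal projection onto $j(K)$. Explicitly,
\[
T^0 = \kappa\,(\partial^*\partial + \kappa^*\kappa)^{-1}\kappa^*,
\]
where $\kappa$ is restricted to $K$. Then $0 \leq T^0 \leq 1$. Moreover, $\langle T^0 e, e\rangle = |e|^2$ if and only if $(0,e) \in j(K)$, that is, if and only if $e \in \kappa(\ker\partial)$. Now average, setting
\[
T_x := \int h \circ T^0_{s(h)} \circ h^{-1}\, d\mu^x(h).
\]
The operator $T$ is smooth, self-adjoint, and equivariant, and $0 \le T \le 1$. Since the family of subspaces $\kappa(\ker\partial)$ is invariant, we have
\begin{equation}\label{eqn:eigen}
\ker(1 - T_x) = \kappa(\ker\partial_x).
\end{equation}
Both $T^0_x$ and $T_x$ vanish on each summand $E^\alpha_x$ with $\chi_\alpha(x) = 0$. Hence the nonzero eigenvalues of $T_x$, and their eigenspaces, do not depend on the choice of $U$ and $J$.

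For $0 < a < 1$, let $U'_a \subseteq M$ be the invariant open set where $a$ is not an eigenvalue of $T$. Over $U'_a$, the eigenspaces with eigenvalue greater than $a$ span a smooth representation $E_a$. Let $\kappa_a$ be the composition of $\kappa$ with the orthogonal projection onto $E_a$. It is a cocycle, and it is faithful by \eqref{eqn:eigen}. If $a < a'$, then $\kappa_{a'}$ factors through $\kappa_a$ over $U'_a \cap U'_{a'}$.

Given $x \in M$, choose $a$ larger than all the eigenvalues of $T_x$ other than $1$. Then $E_a = \kappa(\ker\partial)$ along the orbit of $x$, so $\kappa_a$ is full at every point of that orbit. Let $U_a$ be the union of the orbits in $U'_a$ that meet the open set where $\kappa_a$ is full. The sets $U_a$ are open and cover $M$, so we have a Cartan system.

If $t$ is proper, let $U_a$ instead be the union of the orbits in $U_a'$ along which $\kappa_a$ is everywhere full. These sets still cover $M$. The complement of $U_a$ in $U'_a$ is $t(s^{-1}(\Sigma))$, where $\Sigma$ is the closed subset of $U'_a$ on which $\kappa_a$ is not full. Since $t$ is a closed map, $U_a$ is open.
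\end{proof}

\section{The Cartan model}\label{sec:cartan}

\subsection{The local model}

Let $(E,\kappa)$ be a faithful cocycle over $U$. In this subsection, we restrict everything to $U$. By \eqref{eqn:cocycle}, the formula
\begin{equation}\label{eqn:action}
v \cdot (s(v), e) := \big(t(v),\ g\cdot e + \kappa(v)\big) \qquad (v \in V_g)
\end{equation}
defines an action of $V$ on $B \oplus E$. It is linear in the pair $(v,e)$, so it gives an action of $\cG$ on $\cZ := [-1](B \oplus E) \to \cM$. The map $\pi := (t,\kappa): \cG \to \cZ$ is equivariant.

\begin{prop}\label{prop:local}
\begin{enumerate}
\item For this $\cZ$, both maps in \eqref{eqn:zigzag} are quasi-isomorphisms.
\item The cokernel $F$ of $j = (\partial,\kappa): K \to B \oplus E$ is a representation of $G$. There is an isomorphism of graded algebras
\[
\Omega_Q(\cZ)^\cG \cong \Gamma(\ext F^* \otimes \sym E^*)^G,
\]
where $F^*$ is in degree $1$ and $E^*$ is in degree $2$.
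\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lemma:relative}(1), the map $C^p(\cG) \to C^p(\cG,\cZ)$ is a quasi-isomorphism for each $p$. Since the double complexes lie in the first quadrant, the second map in \eqref{eqn:zigzag} is a quasi-isomorphism. For the first map, it suffices to show that the cochain complex of $\cG \ltimes \cY$ (see \S\ref{sub:actions}) has no $\delta$-cohomology for $p > 0$.

Identify $F$ with a complement to $j(K)$ in $B \oplus E$. From \eqref{eqn:kappa} and \eqref{eqn:action}, we have
\[
(v + k\,0_g)\cdot z = v \cdot z + j(k).
\]
Together with \eqref{eqn:kernels}, this has two consequences.
\begin{enumerate}
\item[(a)] For $g \in G$ and $f = (b,e) \in F_{s(g)}$, there is exactly one $v \in V_g$ with $s(v) = b$ and $v \cdot f \in F$. It depends linearly on $f$.
\item[(b)] Any $z \in B \oplus E$ is uniquely of the form $f + j(k)$, with $f = (b,e) \in F$. The arrow $n(z) := 1_b + k$ depends linearly on $z$ and carries $f$ to $z$. It is a unit if $z \in F$.
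\end{enumerate}

Let $\cY_0 \subseteq \cY$ be the preimage of $[-1]F \subseteq \cZ$. By (a), the full subgroupoid of $\cG \ltimes \cY$ on $\cY_0$ is $G \times_M \cY_0$. It is thus the action groupoid of an action of the ordinary groupoid $G$ on $\cY_0$. By (b), the formula
\[
(v, y) \mapsto \big(n(v\cdot z)^{-1}\, v\, n(z),\ n(z)^{-1} \cdot y\big),
\]
where $z$ is the image of $y$ in $\cZ$, defines a retraction of $\cG \ltimes \cY$ onto $G \ltimes \cY_0$. The arrows $n(z)$ form a natural isomorphism from this retraction to the identity functor. A natural isomorphism induces a simplicial homotopy of nerves, so the two groupoids have homotopy equivalent cochain complexes.

The graded manifold $\cY_0$ has body $M$. Its functions of degree $r$ are therefore the sections of a vector bundle $R_r$ of finite rank, which is a representation of $G$. The degree $r$ part of the cochain complex of $G \ltimes \cY_0$ computes $H^\bullet(G;R_r)$. Statement (1) now follows from (P2).

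We have also shown that $\Omega_Q(\cZ)^\cG \cong C^\infty(\cY_0)^G$. The coordinates of positive degree on $\cY_0$ are the linear coordinates on $F$ and the $De$, where $e$ runs over linear coordinates on $E$. So $R_1 = F^*$. Applying $D$ to \eqref{eqn:action}, we see that the $De$ transform according to the representation $E$, modulo products of functions of degree $1$. Hence there is an exact sequence of representations
\[
0 \to \ext^2 F^* \to R_2 \to E^* \to 0.
\]
An equivariant splitting exists by (P1). It gives an equivariant isomorphism $C^\infty(\cY_0) \cong \Gamma(\ext F^* \otimes \sym E^*)$, which proves (2).
\end{proof}

\begin{lemma}\label{lemma:injective}
The map $\pi$ is a submersion over every $g \in G$ such that $\kappa$ is full at $s(g)$. If every orbit in $U$ contains a point at which $\kappa$ is full, then $\pi^*: C^p(\cG,\cZ) \to C^p(\cG,\cG)$ is injective for all $p$.
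\end{lemma}

\begin{proof}
If $\kappa$ is full at $s(g)$, then by \eqref{eqn:kernels} and \eqref{eqn:kappa} it maps $V_g \cap \ker t$ onto $E_{t(g)}$. So $(t,\kappa)$ maps $V_g$ onto $(B\oplus E)_{t(g)}$. The map of bodies is the submersion $t$, and the first statement follows.

Let $U' \subseteq U$ be the open set where $\kappa$ is full. If it meets every orbit, then $t(s^{-1}(U')) = U$. Thus $\pi$ restricts to a surjective submersion on an open subset, and so do its base changes. Now apply Lemma \ref{lemma:relative}(2).
\end{proof}

\subsection{The global model}

Fix a Cartan system, with associated maps $\pi_i : \cG|_{U_i} \to \cZ_i$. By Lemma \ref{lemma:injective}, we may regard $C^p(\cG,\cZ_i)$ as a subsheaf of $C^p(\cG,\cG)$ over $U_i/G$. If $\kappa_j$ factors through $\kappa_i$, then $\pi_j$ factors through $\pi_i$ by an equivariant map, so that $C^p(\cG,\cZ_j) \subseteq C^p(\cG,\cZ_i)$. Hence, at each point of $M/G$, the stalks of these subsheaves are totally ordered by inclusion.

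\begin{dfn}
Let $C^p_\Car \subseteq C^p(\cG,\cG)$ consist of the elements whose germ at each point of $M/G$ belongs to $C^p(\cG,\cZ_i)$ for some $i$. The \emph{Cartan model} of the system is $W_\Car := W \cap C^0_\Car$.
\end{dfn}

More concretely, an element of $W \subseteq \Omega_Q(\cG)$ lies in $W_\Car$ if, near each orbit, it is a polynomial in the components of some $\kappa_i$ and their differentials, with coefficients in $t^*C^\infty(\cM)$. Because the stalks are nested, the total complex $C_\Car$ is a differential graded subalgebra of $C(\cG,\cG)$, and $W_\Car$ is a differential graded subalgebra of $W$.

\begin{thm}\label{thm:cartan}
Let $V$ be an $\LA$-groupoid over a proper Lie groupoid $G$. Then $V$ has a Cartan system, and for any Cartan system the maps
\[
W_\Car \longrightarrow C_\Car \longleftarrow C(\cG)
\]
are quasi-isomorphisms of differential graded algebras. In particular, for $V = TG$, the subalgebra $W_\Car \subseteq \Omega([-1]A)$ has cohomology ring $H^\bullet(BG)$.
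\end{thm}

\begin{proof}
A Cartan system exists by Theorem \ref{thm:system}. The three complexes are the global sections of complexes of sheaves on $M/G$, whose terms are modules over the invariant functions.

Since $\pi_i^*$ is injective on $C^1(\cG,\cZ_i)$, an element of $\Omega_Q(\cZ_i)$ is invariant if and only if its image in $\Omega_Q(\cG)$ lies in $W$. The diagram of stalks at the orbit of $x$ is therefore the direct limit of the diagrams \eqref{eqn:zigzag} for $\cZ_i|_U$. Here the limit is over the pairs $(U,i)$ such that $U \subseteq U_i$ is an invariant neighbourhood of $x$, and it is directed by Definition \ref{dfn:system}(2). By Proposition \ref{prop:local}, both maps are quasi-isomorphisms on stalks. The result follows from Lemma \ref{lemma:sheaf}.
\end{proof}

\begin{rmk}
Under the identification in the proof of Proposition \ref{prop:weil}, $C(\cG,\cG)$ is the double complex that is used to define the van Est map \cite{crainic, lbm}. The map $W \to C(\cG,\cG)$ is a quasi-isomorphism, and the van Est map $H^\bullet(\cG) \to H^\bullet(W)$ is induced by $C(\cG) \to C(\cG,\cG)$. Since $C_\Car$ is a subcomplex of $C(\cG,\cG)$, the inclusion $W_\Car \subseteq W$ induces the van Est map.
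\end{rmk}

\section{The basic subcomplex}\label{sec:basic}

\subsection{Adapted splittings}\label{sub:adapted}

Fix a full Cartan system. Over $U_i$, put
\[
S_i := \ker\kappa_i \subseteq V, \qquad K_i := K \cap S_i, \qquad N_i := \partial K_i \subseteq B.
\]
By \eqref{eqn:cocycle}, $S_i$ is a subgroupoid. By \eqref{eqn:kappa} and fullness, it is a subbundle, and $s$ maps its fibre over $g$ onto $B_{s(g)}$, with kernel $K_i\,0_g$. Since $\kappa_i$ is faithful, $\partial: K_i \to N_i$ is an isomorphism. It follows that
\begin{equation}\label{eqn:determined}
\text{an element of $S_i$ over $g$ is determined by its source and target.}
\end{equation}

Suppose that $v \in S_i$ lies over $g$ and that $s(v) = \partial k$ with $k \in K_i$. Then $vk \in K_i\,0_g$, so $t(v) \in N_i$. Hence the formula $g\cdot[s(v)] = [t(v)]$, for $v \in S_i$, defines a representation of $G|_{U_i}$ on $B/N_i$. If a splitting $\sigma$ takes values in $S_i$, then $\lambda_g$ preserves $N_i$ and induces this representation.

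\begin{dfn}
A splitting $\sigma$ is \emph{adapted} to the system if, over each $U_i$, it takes values in $S_i$ and there is a complement $F_i$ to $N_i$ in $B$ that is preserved by all the maps $\lambda_g$.
\end{dfn}

\begin{prop}\label{prop:adapted}
After the sets $U_i$ are replaced by smaller invariant open sets that still cover $M$, there is an adapted splitting.
\end{prop}

\begin{proof}
We use the following gluing argument twice, once for metrics on $B^*$ and once for splittings. Suppose that we are given conditions $(\ast_i)$ on the restriction of such an object to an orbit in $U_i$. Assume that they are preserved by convex combinations, and that
\begin{enumerate}
\item[(a)] there is an object over $U_i$ that satisfies $(\ast_i)$ on every orbit;
\item[(b)] on an orbit over which $S_i \subseteq S_j$, condition $(\ast_i)$ implies $(\ast_j)$.
\end{enumerate}
We claim that, after shrinking the cover, there is an object over $M$ that satisfies $(\ast_i)$ on $U_i$ for every $i$.

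Let $\{\chi_i\}$ be an invariant partition of unity subordinate to $\{U_i\}$. For $x \in M$, the set $J = \{j : x \in \supp\chi_j\}$ is finite. Choose an invariant neighbourhood $U$ of $x$ that is contained in $U_j$ for $j \in J$ and is disjoint from $\supp\chi_j$ for $j \notin J$. By Definition \ref{dfn:system}(2), there is an $i \in J$ such that $S_i \subseteq S_j$ over $U$ for all $j \in J$. The object given by (a) for this $i$ satisfies $(\ast_j)$ on $U \cap \supp\chi_j$ for every $j$. Glue these local objects by a second invariant partition of unity, and replace $U_j$ by $\{\chi_j > 0\}$. This proves the claim.

First, for metrics on $B^*$, let $(\ast_i)$ say that the restriction to $(B/N_i)^* \subseteq B^*$ is invariant. Then (a) holds by (P1). If $S_i \subseteq S_j$, then $(B/N_j)^*$ is a subrepresentation of $(B/N_i)^*$, so (b) holds. Fix the resulting metric, give $B$ the dual metric, and let $F_i := N_i^\perp$. The metric on $F_i \cong B/N_i$ is invariant. If $S_i \subseteq S_j$ over an orbit, then $F_j \subseteq F_i$ corresponds to the orthogonal complement of the subrepresentation $N_j/N_i$. So $F_j$ is a subrepresentation of $F_i$ there.

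Second, for splittings, let $(\ast_i)$ say that $\sigma$ takes values in $S_i$ and that $\lambda_g(F_i) \subseteq F_i$. Under this condition, $\lambda_g|_{F_i}$ is the representation on $F_i \cong B/N_i$, so (b) follows from the previous paragraph. For (a), choose a splitting $\sigma'$ over $U_i$ with values in $S_i$. This is possible because $S_i \to s^*B$ is surjective and $S_i$ contains the units. For $b \in B_{s(g)}$ with $F_i$-component $b_F$, let $k \in K_i$ be the element such that $\partial k$ is the $N_i$-component of $t(\sigma'_g b_F)$. Then $\sigma_g b := \sigma'_g b - k\,0_g$ defines a splitting that satisfies $(\ast_i)$.
\end{proof}

\subsection{The basic cohomology}

\begin{thm}\label{thm:basic}
Let $G$ be proper, with connected $t$-fibres, and let $\sigma$ be a splitting adapted to a full Cartan system. Then, for the induced generalized connection, $W_\Car \subseteq W_\bas$, and the inclusion is a quasi-isomorphism.
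\end{thm}

\begin{proof}
Smooth invariant functions are basic, so $W_\bas$ is a module over them. As in the proof of Theorem \ref{thm:cartan}, it suffices to prove the statement for $\pi_i^*\Omega_Q(\cZ_i)^\cG$ in place of $W_\Car$, over an arbitrary invariant open subset of $U_i$. We restrict to such a subset and drop the index $i$ from $S_i$, $N_i$, $F_i$, $E_i$, $\kappa_i$, $\pi_i$, and $\cZ_i$.

Let $V' := S \cap \ker t$. By \eqref{eqn:kernels} and \eqref{eqn:kappa}, its fibre over $g$ is $\{0_g k^{-1} : k \in K_i\}$, which $s$ maps isomorphically onto $N_{s(g)}$. Therefore
\[
V = s^{-1}(F) \oplus V'.
\]
By Lemma \ref{lemma:injective}, $(t,\kappa)$ induces an isomorphism $V/V' \cong t^*(B \oplus E)$. So $\cG$ has local coordinates $(m,e,y,\nu)$ of the following kind. The $(m,e)$ are pulled back from $\cZ$, the $y$ are coordinates along the $t$-fibres of $G$, and the $\nu$ are linear coordinates that vanish on $s^{-1}(F)$.

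For $\tau > 0$, let $\Phi_\tau: V \to V$ multiply the $V'$-component by $\tau$. The generator of this one-parameter group is the vector field $Z = \sum \nu\,\partial/\partial\nu$ on $\cG$. The operator $\lie_Z$ multiplies each monomial in $\Omega_Q(\cG)$ by its polynomial degree in the variables $\nu, D\nu$.

We first claim that
\begin{equation}\label{eqn:kernel}
\pi^*\Omega_Q(\cZ)^\cG = W_\bas \cap \ker\lie_Z.
\end{equation}
Along $\cM$, each $\widetilde{X}$ is tangent to the $t$-fibres and to $\cH$, on which $\kappa$ vanishes. So it lies in $\ker d\pi$ along $\cM$. Since $\widetilde{X}$ is left-invariant and $\pi$ is equivariant, it lies in $\ker d\pi$ everywhere. The $\widetilde{X}$ project to the left-invariant vector fields on $G$, so, together with the $\partial/\partial\nu$, they generate $\ker d\pi$. By Lemma \ref{lemma:relative}(3), the image of $\pi^*$ consists of the elements that are annihilated by all $\iota_{\widetilde{X}}$ and $\lie_{\widetilde{X}}$ and are independent of $\nu$ and $D\nu$. Intersecting with $W$, we obtain \eqref{eqn:kernel}.

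Next, we claim that $Z$ is left-invariant and that
\begin{equation}\label{eqn:commute}
[Z, \widetilde{X}] = 0 \qquad \text{for all } X \in \Gamma(A).
\end{equation}
Let $v \in V_g$ be composable with $w = w_1 + w'$, where $w_1 \in s^{-1}(F)$ and $w' \in V'$. Then $vw = vw_1 + 0_g w'$, with $vw_1 \in s^{-1}(F)$ and $0_g w' \in V'$. Hence $\Phi_\tau(vw) = v\,\Phi_\tau(w)$. So $Z$ is left-invariant, and
\[
\Phi_\tau(v) = v\; n_\tau(s(v)), \qquad \text{where } n_\tau(b) := \Phi_\tau(1_b).
\]
The arrow $n_\tau(b)$ lies in $S$ and has target $b$. Its source is $b_\tau := b_F + \tau b_N$, where $b = b_F + b_N$ according to $B = F \oplus N$. Thus $n_\tau$ is a bisection, and
\[
\Psi_\tau(v) := n_\tau(t(v))^{-1}\; v\; n_\tau(s(v))
\]
is an automorphism of the groupoid $\cG$ that covers the identity of $G$.

The arrow $\Psi_\tau(\sigma_g b)$ lies in $S$, and it has source $b_\tau$ and target $(\lambda_g b)_\tau$. Since $\lambda_g$ preserves both $F$ and $N$, this target is $\lambda_g(b_\tau)$. By \eqref{eqn:determined}, $\Psi_\tau(\sigma_g b) = \sigma_g(b_\tau)$. So $\Psi_\tau$ preserves $\cH$, and hence it preserves each $\widetilde{X}$. Now $\Phi_\tau$ is the composition of $\Psi_\tau$ with left multiplication by a bisection, and the latter preserves every left-invariant vector field. This proves \eqref{eqn:commute}.

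Since $Z$ is left-invariant, $\iota_Z$ preserves $W$. By \eqref{eqn:commute} and the Cartan relations, it commutes, in the graded sense, with $\iota_{\widetilde{X}}$ and $\lie_{\widetilde{X}}$. So $\iota_Z$ and $\lie_Z = [\iota_Z, D]$ preserve $W_\bas$. In degree $r$, the operator $\lie_Z$ is diagonalizable, with eigenvalues in $\{0, \dots, r\}$. Therefore $W_\bas$ is the direct sum of the eigenspaces of $\lie_Z$. On the eigenspace with eigenvalue $l > 0$, the operator $\iota_Z/l$ is a contracting homotopy. The eigenspace with eigenvalue $0$ is \eqref{eqn:kernel}, which completes the proof.
\end{proof}

\begin{cor}\label{cor:basic}
Let $V$ be an $\LA$-groupoid over a Lie groupoid $G$ with connected $t$-fibres. Suppose that one of the following holds:
\begin{enumerate}
\item the $t$-fibres are compact;
\item $G$ is proper and $\partial$ has constant rank;
\item $G$ is proper and $V$ has a splitting whose image is a subgroupoid.
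\end{enumerate}
Then there is a generalized connection for which $H^\bullet(W_\bas) \cong H^\bullet(\cG)$ as graded algebras. In particular, for $V = TG$, there is a linear connection on $A$ for which $H^\bullet(W_\bas) \cong H^\bullet(BG)$. In case (3), the connection induced by any such splitting has this property.
\end{cor}

\begin{proof}
A submersion with compact connected fibres is proper. So in case (1) the map $t$ is proper, and hence so is $G$. In cases (1) and (2), Theorem \ref{thm:system} and Proposition \ref{prop:adapted} provide a full Cartan system and an adapted splitting.

In case (3), $G$ acts on $K$ by $g \cdot k = \sigma_g(\partial k)\,k\,0_{g^{-1}}$ \cite{gsm}. Define $\kappa: V_g \to K_{t(g)}$ by $v = \sigma_g(s(v)) + \kappa(v)\,0_g$. For $v \in V_g$ and $w \in V_h$ composable, the pair $(v,w)$ is the sum of the composable pairs
\[
\big(\sigma_g\lambda_h s(w),\ \sigma_h s(w)\big), \qquad \big(\sigma_g\partial\kappa(w),\ \kappa(w)\,0_h\big), \qquad \big(\kappa(v)\,0_g,\ 0_h\big).
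\]
Their products are $\sigma_{gh}s(w)$, $(g\cdot\kappa(w))\,0_{gh}$, and $\kappa(v)\,0_{gh}$. So $\kappa$ is a cocycle. It is the identity on $K$, so it forms a full Cartan system with $N = 0$, to which $\sigma$ is adapted.

In all cases, the result follows from Theorems \ref{thm:cartan} and \ref{thm:basic}.
\end{proof}

\section{Examples and counterexamples}\label{sec:examples}

\subsection{Actions, vacant $\LA$-groupoids, and regular groupoids}

In case (3) of Corollary \ref{cor:basic}, the vector field $Z$ vanishes, so $W_\Car = W_\bas$ by \eqref{eqn:kernel}. For $V = TG$, the splittings in question are the Cartan connections on $G$. For the canonical one on the action groupoid of a compact connected group, $W_\bas$ is Cartan's complex \cite[\S 5.6]{mehta}. If $V$ is vacant, that is, if $K = 0$, then the unique splitting is multiplicative. We then recover the statement of \cite[\S 6.1]{mehta}, with properness in place of compactness of the fibres.

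Now let $G$ be proper and regular, with $V = TG$. The cocycle with values in $E = \ker\rho$ given by Theorem \ref{thm:system} is a multiplicative Ehresmann connection \cite{fm}. The bundle $F$ of Proposition \ref{prop:local} is the normal bundle of the orbits. So $W_\Car$ has the same underlying algebra as the isotropy Cartan model of \cite{kt:thesis, kt}.

\subsection{Dependence on the connection}

Let $G = S^1 \times \torus$ be the trivial bundle of circle groups over $M = S^1$, and let $x$ be the angular coordinate on $M$. Then $A$ is a trivial line bundle, $d_A = 0$, and $W$ is generated over $\Omega(S^1)$ by $\theta$ and $D\theta$.

For $c \in \reals$, there is a flat connection on $A$ for which the common kernel of the $I_X$ is generated over $\Omega(S^1)$ by $u = D\theta + c\,dx\,\theta$. Since $Du = -c\,dx\,u$, this subalgebra is stable under $D$. So $W_\bas = \Omega(S^1)[u]$, and
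\[
D(f u^k) = (f' - kcf)\,dx\,u^k.
\]
For $kc \neq 0$, the operator $f \mapsto f' - kcf$ is bijective on $C^\infty(S^1)$. The basic cohomology is therefore $H^\bullet(S^1)[u] = H^\bullet(BG)$ when $c = 0$, and it is $H^\bullet(S^1)$ when $c \neq 0$. This answers the question in \cite{mehta} about dependence on the connection. A similar dependence for Cartan connections, without a properness assumption, is noted in \cite{ams}.

\begin{rmk}
Neither $W_\Car$ nor a suitable connection can be chosen in terms of $A$ alone (compare \cite[\S 3]{kt}). The bundles of $2$-tori over $S^1$ with monodromy $1$ and $-1$ have isomorphic Lie algebroids. However, $H^2(BG)$ is $\reals^2$ for the first and $0$ for the second.
\end{rmk}

\subsection{A proper groupoid with no suitable connection}

Corollary \ref{cor:basic} clearly needs some properness hypothesis. For the group $G = \reals$, the basic cohomology is a polynomial algebra, while $BG$ is contractible. We now show that properness is not enough.

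\begin{thm}\label{thm:counter}
There is a proper Lie groupoid $G$ with connected $t$-fibres such that $H^2(BG) = \reals$, while $H^2(W_\bas) = 0$ for every linear connection on $A$.
\end{thm}

\begin{proof}
Let $\torus$ act on $S^2$ and on $\complexes$ by rotations, and let $P$ be the complement in $S^2 \times \complexes$ of the two fixed points. The action on $P$ is free, and the projection $P \to \complexes$ is an equivariant surjective submersion. Put
\[
M := P/\torus, \qquad G := (P \times_\complexes P)/\torus,
\]
with the product $[p,p'][p',p''] = [p,p'']$. The bibundle $P$ is a Morita equivalence between $G$ and $\torus \ltimes \complexes$. So $G$ is proper, and $H^\bullet(BG) = H^\bullet(B\torus)$.

The $t$-fibres of $G$ are diffeomorphic to the fibres of $P \to \complexes$. These are spheres or twice-punctured spheres, so they are connected. For $r > 0$, the set $O_r \subseteq M$ that lies over the circle of radius $r$ is an orbit with trivial isotropy, and it is diffeomorphic to $S^2$. Thus $A|_{O_r} \cong TS^2$. These orbits have codimension $1$, and their union is dense.

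Fix a connection on $A$. We use the bigrading of \cite[\S 5.1]{mehta}, in which $d_\cA$, $\Xi$, and $I_X$ have degrees $(1,0)$, $(0,1)$, and $(-1,0)$. The degree $-1$ sections of $\cA = [-1]TA$ are the vertical lifts $Y^\vl$ of sections $Y \in \Gamma(A)$, and the anchor of $Y^\vl$ is $\iota_{\rho(Y)}$ \cite[\S 5.2]{mehta}. Define $\nabla'$ by
\[
[\widetilde{X}, Y^\vl] = (\nabla'_X Y)^\vl .
\]
By the Leibniz rule, $\nabla'$ is an $A$-connection on $A$.

Let $\omega \in W_\bas$ be closed and of degree $2$. Since all $I_X\omega$ vanish, $\omega = \omega_1 + \omega_2$, where $\omega_1$ has degree $(1,1)$ and $\omega_2 \in \Omega^2(M)$. Moreover, $\omega_1$ is determined by the section $\beta \in \Gamma(A^*)$ given by $\beta(Y) = \iota_{Y^\vl}\omega_1$.

The component of degree $(1,1)$ of the equation $L_X\omega = 0$ is $[I_X, d_\cA]\omega_1 = 0$. Applying the Cartan relation $[[I_X,d_\cA], \iota_{Y^\vl}] = \iota_{[\widetilde{X},Y^\vl]}$ to $\omega_1$, we obtain
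\[
\rho(X)\big(\beta(Y)\big) = \beta(\nabla'_X Y).
\]
Over $O_r$, this says that $\beta$ is a section of $T^*S^2$ that is parallel for an ordinary connection. Such a section has a zero, so it vanishes identically. By density, $\beta = 0$, and hence $\omega = \omega_2$.

The component of degree $(1,2)$ of the equation $D\omega = 0$ is now $d_\cA\omega_2 = 0$. Contracting with $Y^\vl$, we get $\iota_{\rho(Y)}\omega_2 = 0$ for all $Y$. The image of $\rho$ has codimension $1$ on a dense set, so $\omega_2 = 0$.
\end{proof}

Theorem \ref{thm:cartan} still applies to this groupoid. Its Cartan models compute $H^\bullet(BG)$, but none of them is contained in the basic subcomplex of any connection.

\end{document}
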